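\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}

\title{Uniformly Hyperbolic Piecewise Affine Homeomorphisms without Physical Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsujii \cite{Tsujii} proved that every expanding piecewise affine map, in any dimension, has a physical measure. We show that the corresponding statement for hyperbolic maps is false, even for homeomorphisms. In every dimension $d\geq4$ we construct a uniformly hyperbolic piecewise affine homeomorphism, with a compact trapping region and with singularities transverse to the unstable cone, whose time averages diverge along every orbit outside one hyperplane. In dimension three, the same construction gives such a homeomorphism with zero topological entropy and no SRB measure.
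\end{abstract}

\section{Introduction}

By the work of Sinai, Ruelle and Bowen, a uniformly hyperbolic attractor of a $C^2$ diffeomorphism carries an invariant measure which describes the time averages of almost every orbit in its basin \cite{Bowen}. For maps with singularities this is harder to prove, since the singularities cut the unstable manifolds while the derivative stretches them. The existence theorems therefore contain an extra hypothesis which ensures that the stretching wins. For expanding piecewise affine maps the extra hypothesis is known to be unnecessary. This leaves the following problem: \\

\textbf{Question:} \emph{Does every uniformly hyperbolic piecewise affine map with a compact trapping region have an SRB measure, or at least a physical measure?} \\

We answer both parts in the negative. Our examples are continuous and invertible, and they are given by an explicit formula. \\

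We begin by recalling what is known. The definitions of the measures and of hyperbolicity are in Section \ref{defs}.

\emph{Piecewise affine homeomorphisms:} Let $M$ be $\R^d$ or the cylinder $M_d=(\R/2\Z)\times\R^{d-1}$. A homeomorphism $f$ of $M$ is \emph{piecewise affine} if $M$ is a union of finitely many convex polyhedra with non-empty interior, possibly unbounded, on each of which $f$ is affine. The derivatives of these affine maps are the \emph{linear parts} of $f$. A point is \emph{singular} if $f$ is not affine near it.

\textbf{Example:} The Lozi map $(x,y)\mapsto(1-a|x|+by,x)$, $b\neq0$, is singular on the line $x=0$. If $a>1+|b|$, it is uniformly hyperbolic and this line is transverse to the unstable cone. \\

For piecewise $C^2$ expanding maps of the interval, Lasota and Yorke \cite{LY} constructed absolutely continuous invariant measures. In the plane such measures may fail to exist for piecewise $C^r$ expanding maps, $r<\infty$, as shown by Tsujii \cite{TsujiiCr} and Buzzi \cite{BuzziCr}. In the affine case there are no exceptions:

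\begin{Theorem}[\cite{Tsujii}]
Every expanding piecewise affine map of a bounded polyhedron in $\R^d$ has an ergodic absolutely continuous invariant probability measure. In particular, it has a physical measure.
\end{Theorem}

In the hyperbolic case, SRB measures for Lozi maps and related planar maps were constructed by Collet and Levy \cite{CL} and by Young \cite{Young}. General theories are due to Pesin \cite{Pesin}, Sataev \cite{Sataev}, Chernov \cite{Chernov}, Demers and Liverani \cite{DL}, and Baladi and Gou\"ezel \cite{BG1,BG2}. They assume a bound either on the mass that comes near the singularities or on the \emph{complexity}, the number of pieces of $f^n$ that meet at one point. For piecewise affine homeomorphisms of surfaces the complexity is always subexponential \cite[Section 2]{Buzzi}. From dimension three on it can be exponential \cite[Appendix C]{Buzzi}. To our knowledge, it was not known whether this is only an obstacle to the proofs, as it is for expanding maps. We prove that it is a real obstruction:

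\begin{Theorem}[\bf Main Theorem]\label{main}
For every $d\geq3$ there is a piecewise affine homeomorphism $f$ of $M_d$ which is uniformly hyperbolic, has transverse singularities, has a compact trapping region $K$ entered by every orbit, and satisfies the following.
\begin{itemize}
\item[(i)] There are two fixed points $p_0,p_1$ such that every invariant probability measure is a convex combination of $\delta_{p_0}$ and $\delta_{p_1}$. Hence $f$ has no SRB measure, and $f|K$ has zero topological entropy. If $d=3$, every forward orbit converges to $p_0$ or to $p_1$.
\item[(ii)] If $d\geq4$, the time averages of the function $\cos\pi x$, where $x$ is the first coordinate, diverge along every orbit outside one hyperplane. Hence $f$ has no physical measure.
\end{itemize}
\end{Theorem}

So all Lyapunov exponents can be bounded away from zero, with one of them positive, while almost no orbit has statistics. Dimension three is the smallest in which (i) can hold (Proposition \ref{two}). We do not know whether an example without physical measures exists in dimension three.

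The construction uses three known ideas. An expanding map can have an arbitrarily small invariant interval around a turning point, as in Keller's W-shaped maps \cite{Keller}. Taking the cone over a map concentrates its complexity at one point, as in the examples of Buzzi \cite{BuzziAffine,Buzzi} and of Kruglikov and Rypdal \cite{KR}. Finally, time averages diverge when an orbit alternates between two fixed points and its visits grow geometrically in length, as in Bowen's heteroclinic example (see \cite{Takens}).

\section{Physical Measures and Hyperbolicity}\label{defs}

Let $f$ be a piecewise affine homeomorphism of $M$. A \emph{trapping region} is a non-empty compact set $K$ with $f(K)\subset\intr K$.

\begin{Definition}
A probability measure $\nu$ is \emph{physical} if, for all $z$ in a set of positive Lebesgue measure and all bounded continuous functions $\varphi$,
\[ \lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi(f^i z)=\int\varphi\,d\nu . \]
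An invariant probability measure is an \emph{SRB measure} if it has a positive Lyapunov exponent almost everywhere and its conditional measures on unstable manifolds are absolutely continuous.
\end{Definition}

The only property of SRB measures that we use is that they have no atoms.

Suppose that $\R^d=E^u\oplus E^s$ with $\dim E^u=1$, and that each summand has a norm $|\cdot|$. For $v=v^u+v^s$ put $\|v\|=\max\{|v^u|,|v^s|\}$, and define the cones
\[ C^u=\{v:|v^s|\leq|v^u|\},\qquad C^s=\{v:|v^u|\leq|v^s|\}. \]

\begin{Definition}
The map $f$ is \emph{uniformly hyperbolic} if there are such cones and a number $\mu>1$ such that every linear part $A$ of $f$ satisfies:
\begin{itemize}
\item[(i)] $Av\in\intr C^u$ and $\|Av\|\geq\mu\|v\|$ for all non-zero $v\in C^u$;
\item[(ii)] $A^{-1}v\in\intr C^s$ and $\|A^{-1}v\|\geq\mu\|v\|$ for all non-zero $v\in C^s$.
\end{itemize}
It has \emph{transverse singularities} if, in addition, its singular set lies in finitely many pieces of hyperplanes, none of which is tangent to a non-zero vector of $C^u$.
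\end{Definition}

\textbf{Remark:} These conditions are more restrictive than the usual ones, since the cones do not depend on the point and the expansion takes place in one step.

\section{Construction of the Map}

We first work in dimension four. Fix
\[ \eta=10^{-3},\qquad \lambda=1+\eta,\qquad \kappa=1-\eta/2 . \]
For $|u|\leq1/2$ and $r,s\in\R$, let
\begin{align*}
T(u,r)&=\max\Big\{\min_{j\in\{-4,\dots,4\}}|4u-jr|,\ 12|u|-3\Big\},\\
S(u,s)&=\min\big\{|s|-8|u|,\ 1-16|u|\big\},\\
L(u,r,s)&=\max\big\{\min\{\lambda|u|,T(u,r)\},\ S(u,s)\big\}.
\end{align*}
For $k\in\Z$ and $|u|\leq 1/2$, put
\begin{equation}\label{F}
F(k+u,r,s)=k+\min\{\eta+\lambda u,\ L(u,r,s)\}.
\end{equation}
When $|u|=1/2$ we have $T\geq3$ and $S<0$, so $L=\lambda/2$. The two values which \eqref{F} gives at $k+1/2$ are then $k+\lambda/2$ and $k+1+\eta-\lambda/2$, and they are equal. So $F$ is a continuous piecewise affine function on $\R^3$, and $F(x,r,s)-x$ has period $1$ in $x$.

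Define $f:M_4\to M_4$, $(x,y,r,s)\mapsto(x',y',r',s')$, by
\begin{equation}\label{map}
\begin{aligned}
x'&=F(x,r,s)+\eta^2y,\\
y'&=F(x,r,s)-x+\eta^2y,\\
r'&=(1-\eta)\,r+\frac{\eta}{8}\dist(x,\Z),\\
s'&=\kappa s .
\end{aligned}
\end{equation}
Thus $y'$ is the displacement of $x$. The points $p_0=(0,0,0,0)$ and $p_1=(1,0,0,0)$ are fixed.

The variables play the following roles. The function $T$ folds the interval of radius $r$ around an integer into a shorter one, which traps $x$. The radius $r$ decays while $x$ is trapped and recovers while $x$ travels to the next integer. The variable $s$ decays more slowly than $r$, and through $S$ it eventually pushes $x$ out of the trap. The variable $y$ makes the map invertible.

\begin{Lemma}\label{L}
Let $|u|\leq 1/2$. Then:
\begin{itemize}
\item[(a)] $L\geq0$ and $|F(x,r,s)-x|\leq1/2$;
\item[(b)] if $|u|\geq2|r|$, then $L\geq\lambda|u|$;
\item[(c)] if $|u|\leq r\leq1/8$ and $|s|\leq r/2$, then $L\leq r/2$;
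\item[(d)] if $|s|\leq1$, then $L\geq|s|-16|u|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $T\geq0$, we have $L\geq0$. For $x=k+u$, the number $F-x=\min\{\eta+\eta u,L-u\}$ therefore lies in $[-1/2,3\eta/2]$. In case (b), $T\geq4|u|-4|r|\geq2|u|\geq\lambda|u|$. In case (c), the number $4u\in[-4r,4r]$ is within $r/2$ of some $jr$, and $12|u|-3<0$. So $T\leq r/2$, and also $S\leq|s|\leq r/2$. Part (d) follows from $L\geq S$.
\end{proof}

\begin{Proposition}\label{hyp}
The map $f$ is a uniformly hyperbolic piecewise affine homeomorphism of $M_4$ with transverse singularities. The set
\[ K=\{|y|\leq1,\ |r|\leq1/8,\ |s|\leq1\} \]
is a trapping region, and every forward orbit enters it.
\end{Proposition}

\begin{proof}
From the image point we recover $x=x'-y'$, then $s$ and $r$ from the last two equations of \eqref{map}, and then $y$ from the second one. This defines a continuous inverse on all of $M_4$. By Lemma \ref{L}(a),
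\[ |y'|\leq\tfrac12+\eta^2|y|,\qquad |r'|\leq(1-\eta)|r|+\tfrac{\eta}{16},\qquad |s'|=\kappa|s|, \]
which gives both claims about $K$.

Write tangent vectors as $v=(v_x,v_y,v_r,v_s)$. Let $E^u$ be the $x$-axis, let $E^s=\{v_x=0\}$, and use the norms
\[ |v^u|=|v_x|,\qquad |v^s|=\max\{|v_y|/4,\ 4|v_r|,\ |v_s|\}. \]
Let $A$ be a linear part of $f$ and let $w=Av$. Then
\begin{align*}
w_x&=av_x+cv_r+ev_s+\eta^2v_y, & w_y&=w_x-v_x,\\
w_r&=(1-\eta)v_r\pm\tfrac{\eta}{8}v_x, & w_s&=\kappa v_s,
\end{align*}
where $(a,c,e)$ is the gradient of an affine piece of $F$. The pieces are listed in the Appendix, and all of them satisfy
\begin{equation}\label{steep}
|a|-|c|/4-|e|\geq\lambda .
\end{equation}
Since $4|w_r|\leq(1-\eta)\|v\|+(\eta/2)\|v\|=\kappa\|v\|$, we have for every $v$
\begin{equation}\label{ws}
|w^s|\leq\max\Big\{\frac{|w_x|+|v_x|}{4},\ \kappa\|v\|\Big\}.
\end{equation}

Put $\mu=1+\eta/2$. If $0\neq v\in C^u$, then $\|v\|=|v_x|$, and \eqref{steep} gives
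\[ |w_x|\geq(\lambda-4\eta^2)|v_x|\geq\mu\|v\| . \]
By \eqref{ws}, $|w^s|\leq\kappa|w_x|$, so $w\in\intr C^u$.

If $0\neq w\in C^s$, then $v\notin C^u$ by what we have just shown, so $v\in\intr C^s$. Now $\|w\|=|w^s|$, and \eqref{ws} gives $\|w\|\leq\|v\|/3$ or $\|w\|\leq\kappa\|v\|$. In both cases $\|v\|\geq\mu\|w\|$. This proves uniform hyperbolicity. The transversality is checked in the Appendix.
\end{proof}

\section{Divergence of Time Averages}

We describe all forward orbits of the map \eqref{map}. The Main Theorem will follow by restricting to $s=0$ and by adding contracting coordinates.

\begin{Theorem}\label{four}
Let $(x_n,y_n,r_n,s_n)$, $n\geq0$, be an orbit of $f$.
\begin{itemize}
\item[(i)] If $s_0=0$, the orbit converges to $p_0$ or to $p_1$.
\item[(ii)] If $s_0\neq0$, the averages $\frac1n\sum_{i<n}\cos\pi x_i$ do not converge.
\end{itemize}
\end{Theorem}

Neither statement changes if we discard finitely many points of the orbit. By Proposition \ref{hyp} and the inequality $r_n\geq(1-\eta)^nr_0$, we may therefore assume that
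\begin{equation}\label{wlog}
(x_n,y_n,r_n,s_n)\in K\quad\text{and}\quad r_n\geq-\eta\qquad\text{for all }n\geq0 .
\end{equation}
We lift $x_n$ to $\R$ in such a way that $x_{n+1}-x_n=y_{n+1}$.

\paragraph{Two kinds of orbits:} Divide the line into the intervals
\[ J_k=\Big(k-\frac12,\ k-\frac{\eta}{\lambda}\Big),\qquad I_k=\Big[k-\frac{\eta}{\lambda},\ k+\frac12\Big],\qquad k\in\Z . \]
If $x_n=k+u\in J_k$, then $\eta+\lambda u<0\leq L$. So $F=k+\eta+\lambda u<k$ and $y_{n+1}=\eta(1+u)+\eta^2y_n$. Hence
\begin{equation}\label{inJ}
x_n\in J_k\quad\Longrightarrow\quad \frac{\eta}{3}\leq x_{n+1}-x_n\leq\eta+\eta^2\quad\text{and}\quad x_{n+1}<k+\eta^2 .
\end{equation}
If $x_n=k+u\in I_k$, then $0\leq F-k\leq\eta+\lambda u$. Hence
\begin{equation}\label{inI}
x_n\in I_k\quad\Longrightarrow\quad k-\eta^2|y_n|\leq x_{n+1}\leq x_n+2\eta .
\end{equation}
By \eqref{inJ}, an orbit in $J_k$ moves to the right until it lands in $I_k$. By \eqref{inI}, it can leave $I_k$ only for $J_{k+1}$. So there are two possibilities. Either $x_n$ lies in one interval $I_k$ for all large $n$, and we say that the orbit \emph{stops}. Or it visits $J_k,I_k,J_{k+1},I_{k+1},\dots$ in this order, and we say that it \emph{circulates}.

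\begin{Lemma}\label{stop}
If the orbit stops, then $s_0=0$ and the orbit converges to $p_0$ or to $p_1$.
\end{Lemma}

\begin{proof}
Let $x_n=k+u_n\in I_k$ for all $n\geq n_0$. We claim that
\begin{equation}\label{upper}
u_n\leq\max\{2|r_n|,\ \eta|y_n|\}\qquad\text{for all }n\geq n_0 .
\end{equation}
Whenever $m\geq n_0$ and $u_m>2|r_m|$, Lemma \ref{L}(b) and \eqref{map} give
\begin{equation}\label{escape}
u_{m+1}\geq\lambda u_m+\eta^2y_m,\qquad |r_{m+1}|\leq(1-\eta)\frac{u_m}{2}+\frac{\eta}{8}u_m<\frac{u_m}{2}.
\end{equation}
Suppose that \eqref{upper} fails at time $n$. Then $u_n>2|r_n|$ and $\eta^2|y_n|<\eta u_n$, so \eqref{escape} gives $u_{n+1}\geq u_n$. Thus $y_{n+1}\geq0$ and $u_{n+1}>2|r_{n+1}|$. By \eqref{escape} and induction, these two inequalities hold at all later times, and $u_{m+1}\geq\lambda u_m>0$ for all $m>n$. This contradicts $u_m\leq1/2$ and proves \eqref{upper}.

Put $a_n=|u_n|$, and let $n\geq n_0+2$. Then $|y_n|\leq a_n+a_{n-1}$ and $|y_{n-1}|\leq a_{n-1}+a_{n-2}$. Combining \eqref{upper} with the lower bound in \eqref{inI}, we get
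\[ a_n\leq\max\{2|r_n|,\ \eta(a_n+a_{n-1}),\ \eta^2(a_{n-1}+a_{n-2})\}, \]
and therefore
\begin{equation}\label{rec}
a_n\leq2\max\{|r_n|,\ \eta a_{n-1},\ \eta a_{n-2}\}.
\end{equation}
Let $\theta=1-3\eta/4$, and choose $C$ such that
\begin{equation}\label{decay}
|r_n|\leq C\theta^n,\qquad a_n\leq2C\theta^n
\end{equation}
for $n=n_0$ and $n=n_0+1$. If \eqref{decay} holds at times $n-2$ and $n-1$, then
\[ |r_n|\leq(1-\eta)C\theta^{n-1}+\frac{\eta}{8}\cdot2C\theta^{n-1}=C\theta^n , \]
and \eqref{rec} gives $a_n\leq2C\theta^n$ because $2\eta\leq\theta^2$. So \eqref{decay} holds for all $n\geq n_0$. In particular $y_n=O(\theta^n)$, and the orbit converges to $(k,0,0,0)$.

It remains to show that $s_0=0$. We have
\[ \min\{\eta+\lambda u_n,\ L(u_n,r_n,s_n)\}=u_{n+1}-\eta^2y_n=O(\theta^n). \]
The first entry of the minimum tends to $\eta$, so $L(u_n,r_n,s_n)=O(\theta^n)$. By Lemma \ref{L}(d),
\[ \kappa^n|s_0|=|s_n|\leq L(u_n,r_n,s_n)+16a_n=O(\theta^n). \]
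Since $\theta<\kappa$, this forces $s_0=0$.
\end{proof}

\paragraph{The shrinking traps:} For $k\in\Z$, let
\[ Q_k=\{(x,y,r,s):\ x\in I_k,\ |x-k|\leq r,\ |y|\leq3r\}. \]
The next two lemmas show that $Q_k$ holds an orbit as long as $|s|\leq r/2$, and that a circulating orbit cannot miss it.

\begin{Lemma}\label{trap}
If the orbit is in $Q_k$ at time $n$ and $|s_n|\leq r_n/2$, then it is in $Q_k$ at time $n+1$.
\end{Lemma}

\begin{proof}
Since $x_n\in I_k$ and $r_n\leq1/8$, Lemma \ref{L}(a),(c) gives $0\leq F(x_n,r_n,s_n)-k\leq r_n/2$. Hence
\[ |x_{n+1}-k|\leq\frac{r_n}{2}+3\eta^2r_n\leq(1-\eta)r_n\leq r_{n+1}\leq\frac18 . \]
Together with \eqref{inI}, this shows that $x_{n+1}\in I_k$. Finally,
\[ |y_{n+1}|\leq|x_{n+1}-k|+|x_n-k|\leq2r_n\leq3r_{n+1}. \qedhere \]
\end{proof}

\begin{Lemma}\label{capture}
Suppose that the orbit circulates, and let $t_k$ be the first time at which $x_n\in I_k$. For all large $k$, the orbit is in $Q_k$ at time $t_k$, and $r_{t_k}\geq\eta$.
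\end{Lemma}

\begin{proof}
Write $t=t_k$. For large $k$ the orbit enters $J_k$ from $I_{k-1}$. By \eqref{inI}, it does so at a point not exceeding $k-1/2+2\eta$. Its steps in $J_k$ have length at most $\eta+\eta^2$, and $2\eta+400(\eta+\eta^2)<1/2-\eta$. So the points $x_{t-400},\dots,x_{t-1}$ all lie in $J_k$. The steps have length at least $\eta/3$, so
\[ \dist(x_{t-j},\Z)=k-x_{t-j}\geq\frac{\eta}{\lambda}+(j-1)\frac{\eta}{3}\geq\frac{j\eta}{3},\qquad 1\leq j\leq400 . \]
For these $j$ we also have $(1-\eta)^{j-1}\geq1-400\eta=3/5$. Using \eqref{wlog} and $1+\dots+400=80200$, we obtain
\begin{align*}
r_t&=(1-\eta)^{400}\,r_{t-400}+\frac{\eta}{8}\sum_{j=1}^{400}(1-\eta)^{j-1}\dist(x_{t-j},\Z)\\
&\geq-\eta+\frac{\eta}{8}\cdot\frac35\cdot\frac{\eta}{3}\cdot80200=1.005\,\eta .
\end{align*}
By \eqref{inJ}, $k-\eta/\lambda\leq x_t<k+\eta^2$ and $0<y_t\leq2\eta$. So $|x_t-k|\leq r_t$ and $|y_t|\leq3r_t$.
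\end{proof}

\begin{proof}[Proof of Theorem \ref{four} (i)]
Let $s_0=0$. If the orbit circulated, it would enter some $Q_k$ by Lemma \ref{capture}, and it would stay there forever by Lemma \ref{trap}. This is a contradiction. So the orbit stops, and Lemma \ref{stop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four} (ii)]
Let $s_0\neq0$. By Lemma \ref{stop} the orbit circulates. Take $k$ so large that Lemma \ref{capture} applies and that $t=t_k$ satisfies $|s_0|\kappa^{t/3}\leq\eta/2$. Note that $\kappa^3\leq1-\eta$. For $0\leq j\leq t/3$ we get
\[ |s_{t+j}|=|s_0|\,\kappa^{t-2j}\kappa^{3j}\leq\frac{\eta}{2}(1-\eta)^j\leq\frac{r_{t+j}}{2}. \]
By Lemma \ref{trap}, the orbit is in $Q_k$ at all these times. In particular $|x_{t+j}-k|\leq1/8$, so
\begin{equation}\label{sign}
(-1)^k\cos\pi x_n\geq\frac12\qquad\text{for }t_k\leq n\leq\frac43t_k .
\end{equation}
Suppose that the averages $\frac1n\sum_{i<n}\cos\pi x_i$ had a limit $m$. Then the averages over the ranges $t_k\leq n\leq4t_k/3$ would also tend to $m$. By \eqref{sign}, the even $k$ give $m\geq1/2$ and the odd $k$ give $m\leq-1/2$, a contradiction.
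\end{proof}

\textbf{Remark:} The mechanism is already visible in one dimension. The map $u\mapsto\min_j|4u-jr|$ has slopes $\pm4$, yet it sends $[-r,r]$ into $[0,r/2]$. If $r$ is lowered slightly after each step, all orbits in this interval converge to $0$, although the derivative of the composition grows like $4^n$. Here the lowering is done by a stable coordinate. An expanding map has no such coordinate, which is consistent with Tsujii's theorem. \\

We now pass from dimension four to all dimensions $d\geq3$.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
For $d=3$, take the restriction of \eqref{map} to the invariant hyperplane $s=0$, and intersect the cones and $K$ with this hyperplane. No singular hyperplane is parallel to the $x$-axis, so each meets $s=0$ in a plane, which is again transverse to the unstable cone.

For $d\geq4$, take the product of \eqref{map} with the map $z\mapsto\kappa z$ of $\R^{d-4}$. Include the new coordinates in the maximum which defines $|v^s|$, and multiply $K$ by $[-1,1]^{d-4}$. Inequality \eqref{ws} is unchanged. So the conclusions of Proposition \ref{hyp} hold for every $d\geq3$. \\

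\emph{(i) The invariant measures:} At a recurrent point the coordinates $s$ and $z$ vanish. By Theorem \ref{four}(i), the only recurrent points are $p_0$ and $p_1$. By the Poincar\'e recurrence theorem, every invariant probability measure is carried by these two points. Such a measure is atomic, so it is not SRB and it has zero entropy. By the variational principle, $f|K$ has zero topological entropy. The statement about orbits for $d=3$ is Theorem \ref{four}(i). \\

\emph{(ii) The time averages:} By Theorem \ref{four}(ii), the averages of the bounded continuous function $\cos\pi x$ diverge outside the hyperplane $s=0$. This hyperplane has zero Lebesgue measure, so there is no physical measure.
\end{proof}

Finally, we show that the dimension in Theorem \ref{main}(i) cannot be lowered. The proof is the usual growth argument for unstable curves. It rests on the slow growth of complexity on surfaces, an observation credited to Newhouse in \cite{Buzzi}.

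\begin{Proposition}\label{two}
Let $g$ be a uniformly hyperbolic piecewise affine homeomorphism of $\R^2$ or $M_2$ with a trapping region $K$. Then $g|K$ has positive topological entropy.
\end{Proposition}

\begin{proof}
There is a constant $C$ such that, near any point, $g$ is affine on the sectors cut out by at most $C$ rays. Locally $g$ maps the rays from a point bijectively to the rays from its image. So near any point $g^n$ is affine on the sectors cut out by at most $Cn$ rays.

Fix $n$ with $\mu^n\geq3(Cn+1)$. Since $K$ is compact, there is $\varepsilon>0$ such that every segment in $K$ of length at most $\varepsilon$ splits into at most $Cn+1$ segments on which $g^n$ is affine. Call a segment in $K$ \emph{long} if it has length $\varepsilon$ and its direction lies in $C^u$. Decreasing $\varepsilon$, we may assume that long segments exist and that they minimize distance.

Each outer third of a long segment contains a segment of length at least $\varepsilon/(3(Cn+1))$ on which $g^n$ is affine. By the choice of $n$, the image of each outer third therefore contains a long segment. Repeating this $m$ times gives $2^m$ points of $K$, any two of which are at distance at least $\varepsilon/3$ at some time less than $mn$. So the entropy is at least $(\log2)/n$.
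\end{proof}

\textbf{Remark:} The examples do not depend on $\mu$ being close to $1$. Every iterate $f^m$ is uniformly hyperbolic with constant $\mu^m$, and its singularities are transverse because $C^u$ is invariant. By Theorem \ref{four}(i) and \eqref{sign}, it satisfies the conclusions of Theorem \ref{main} as well.

\appendix
\section{Appendix}

We verify inequality \eqref{steep} and the transversality in Proposition \ref{hyp}. On the strip $x=k+u$, $|u|\leq1/2$, each affine piece of $F-k$ is one of the following functions. The columns give the partial derivatives $a,c,e$ with respect to $u,r,s$.
\[
\begin{array}{l|c|c|c}
\text{piece} & a & |c| & |e|\\ \hline
\pm\lambda u,\quad \eta+\lambda u & \pm\lambda & 0 & 0\\
\pm(4u-jr),\quad |j|\leq4 & \pm4 & \leq4 & 0\\
s\pm8u,\quad -s\pm8u & \pm8 & 0 & 1\\
\pm12u-3 & \pm12 & 0 & 0\\
1\pm16u & \pm16 & 0 & 0
\end{array}
\]
Every row satisfies \eqref{steep}, and also $|c|/4+|e|\leq1$.

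The hyperplanes $u=0$ and $u=\pm1/2$ are transverse to $C^u$, and they contain the singularities of $\dist(x,\Z)$. Let $P$ be a singular point of $f$ outside them. Then two different functions from the table coincide with $F-k$ on open sets which accumulate at $P$. In particular, the two functions agree at $P$. \\

\textbf{Case 1}: \emph{The two functions have different values of $a$.} These values differ by at least $2\lambda>2$. For $v\in C^u$, each of the two functions satisfies $|cv_r+ev_s|\leq|v_x|$. So the derivative of their difference does not vanish on any non-zero $v\in C^u$. Thus $P$ lies on one of finitely many hyperplanes transverse to $C^u$. \\

\textbf{Case 2}: \emph{The two functions have the same value of $a$.} We show that this does not occur. In the first row the functions would be $\lambda u$ and $\eta+\lambda u$, which never agree. In the last two rows, $a$ determines the function.

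In the second row, agreement at $P$ means that $r=0$ there, so the common value is $\pm4u$. A piece from this row occurs only where $F-k=T$ and $0\leq T\leq\lambda|u|$. Hence $4|u|\leq\lambda|u|$ at $P$, and so $u=0$, which was excluded.

In the third row, agreement at $P$ means that $s=0$ there. A piece from this row occurs only where $F-k=|s|-8|u|=L\geq0$. Again $u=0$ at $P$, which was excluded.

\end{document}
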